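\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cR}{\mathcal{R}}

\title{Nearly Optimal Edge Counting via\\ Bipartite Independent Set Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bipartite Independent Set (BIS) query reveals whether any edge joins two given disjoint sets of vertices. We show that $O(\eps^{-2}\log^2 n\log\log n)$ \emph{non-adaptive} BIS queries suffice to estimate the number of edges of an $n$-vertex graph within a factor $1\pm\eps$. The best previous bounds were $O(\eps^{-5}\log^5 n\,(\log\log n)^6)$ without adaptivity (Addanki, McGregor and Musco, ESA~'22) and $O(\eps^{-2}\log^{11}n)$ with it (Bhattacharya et al., STACS~'22). Our bound is optimal up to the $\log\log n$ factor: $\Omega(\eps^{-2}\log^2 n)$ non-adaptive queries are necessary for all $\eps\ge n^{-0.99}$. That factor cannot be removed in general, since for constant $\eps$ we prove a lower bound of $\Omega(\log^2 n\log\log n/(\log\log\log n)^2)$. Finally, we show that adaptivity saves about one factor of $\log n$: it reduces the cost to $O(\eps^{-2}\log n\log\log n)$, and no adaptive algorithm does much better.
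\end{abstract}

\section{Introduction}

We consider the problem of estimating the number $m$ of edges of an unknown simple graph $G=(V,E)$ on $n$ vertices. The graph is accessed through the \emph{Bipartite Independent Set (BIS)} oracle of Beame et al.~\cite{BHR}. A query is a pair $(L,R)$ of disjoint subsets of $V$, and the answer is one bit. We call the query
\[
\begin{cases}
\text{\emph{positive}} & \text{if some edge joins $L$ to $R$,}\\
\text{\emph{negative}} & \text{otherwise.}
\end{cases}
\]
An algorithm is \emph{non-adaptive} if it chooses all its queries before seeing any answer.

\medskip\noindent\textbf{Local Query Models.}
Sublinear edge estimation began with degree and neighbor queries~\cite{Feige,GR}. Each such query concerns a single vertex, and the worst-case cost is polynomial in $n$.

\medskip\noindent\textbf{Global Query Models.}
Independent Set queries, which test whether one set spans an edge, still require polynomially many queries~\cite{BHR,CLW}. BIS queries are much stronger. Beame et al.~\cite{BHR} used $O(\eps^{-4}\log^{14}n)$ of them to obtain a $(1\pm\eps)$-approximation. Dell, Lapinskas and Meeks~\cite{DLM22} reduced the dependence on $\eps$ to $\eps^{-2}$, and Bhattacharya et al.~\cite{BBGM} reached $O(\eps^{-2}\log^{11}n)$. These three algorithms are adaptive and succeed with high probability. One reason to count the logarithms is that they are the overhead in fine-grained reductions from approximate counting to decision~\cite{DLM22,DLM24}.

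\medskip\noindent\textbf{The Role of Adaptivity.}
Addanki, McGregor and Musco~\cite{AMM} gave the first non-adaptive $(1\pm\eps)$-approximation with polylogarithmically many queries. It makes $O(\eps^{-5}\log^5 n\,(\log\log n)^6)$ queries, and they asked whether the dependence on $\eps$ can be improved. For constant $\eps$, their bound is still cited as the best known~\cite{CDGM}.

Much less was known about lower bounds. On stars the problem becomes group testing, where non-adaptive estimation needs $\Omega(\log n)$ tests~\cite{BCHHO}. For the analogous oracle on $k$-uniform hypergraphs, Dell, Lapinskas and Meeks~\cite{DLM24} proved a lower bound of $\Omega_k((\log n/\log\log n)^{k-3})$, which says nothing about graphs.

\subsection{Our Contributions}

An \emph{$\eps$-estimator} is a randomized algorithm that, on every $n$-vertex graph, outputs $\hat m$ satisfying $|\hat m-m|\le\eps m$ with probability at least $2/3$. Query counts are worst case. Our main result is the following.

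\begin{theorem}\label{thm:upper}
For every $0<\eps\le1/2$ there is a non-adaptive $\eps$-estimator that makes $O(\eps^{-2}\log^2n\log\log n)$ BIS queries.
\end{theorem}

Taking a median of independent runs lowers the failure probability to $\delta$ at the cost of a factor $O(\log(1/\delta))$. Even with $\delta=1/n^2$, Theorem~\ref{thm:upper} improves on all the bounds above, including the adaptive ones. Our second result shows that there is little left to gain.

\begin{theorem}\label{thm:lower}
Every non-adaptive $\eps$-estimator makes
\begin{enumerate}
\item[(a)] $\Omega\big(\eps^{-2}\log^2(2\eps n)\big)$ BIS queries, if $1/n\le\eps\le1/2$;
\item[(b)] $\displaystyle\Omega\Big(\eps^{-2}\log^2n\cdot\frac{\log\log n}{\log^2(\eps^{-1}\log\log n)}\Big)$ BIS queries, if $(\log n)^{-1/10}\le\eps\le1/2$.
\end{enumerate}
\end{theorem}

By (a), Theorem~\ref{thm:upper} is tight within a factor $O(\log\log n)$ for all $\eps\ge n^{-0.99}$. It is then natural to guess that the answer is $\Theta(\eps^{-2}\log^2n)$. Part (b) shows that this guess is false, and that for constant $\eps$ our algorithm is optimal within a factor $O((\log\log\log n)^2)$. We do not close these remaining gaps.

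The same methods apply to adaptive algorithms.

\begin{theorem}\label{thm:adaptive}
For every $0<\eps\le1/2$ there is an adaptive $\eps$-estimator that makes $O(\eps^{-2}\log n\log\log n)$ BIS queries. If $n^{-1/2}\le\eps\le10^{-4}$, then every $\eps$-estimator makes $\Omega\big(\eps^{-2}\log n/\log(\eps^{-1}\log n)\big)$ BIS queries.
\end{theorem}

So for $1/\mathrm{polylog}\,n\le\eps\le10^{-4}$, and up to powers of $\log\log n$, the query complexity is $\eps^{-2}\log n$ with adaptivity and $\eps^{-2}\log^2n$ without it.

\section{Technical Overview}

\subsection{Edge Estimation}

Like the algorithm of~\cite{AMM}, ours samples vertices at randomly shifted geometric rates and measures the neighborhoods of the samples. Their algorithm goes on to recover heavy vertices and to estimate each of their degrees to relative error $\eps$. We never estimate an individual degree. Instead, we build a nearly unbiased estimate of $m$ with variance $O(m^2)$, and average $O(\eps^{-2})$ copies.

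\medskip\noindent\textbf{Counting Common Neighbors.}
A random bipartition $V=A\cup B$ reduces the problem to bipartite graphs. Take three independent samples of $A$ at rate $p$. A vertex of $B$ with degree $d$ has a neighbor in all three with probability $(1-e^{-pd})^3$. The integral of this probability against $dp/p^2$ is a constant multiple of $d$. Hence $m$ is proportional to $\int\E[I]\,dp/p^2$, where $I$ is the size of the intersection of the three neighborhoods.

\medskip\noindent\textbf{Bounding the Variance.}
Let $U$ be the size of the union of the three neighborhoods. We estimate $U$, pick a random element of the union, and test whether it lies in the intersection. This is the min-wise sampling idea of Broder~\cite{Broder} and Cohen~\cite{Cohen}, and it estimates $I$ with second moment $O(UI)$. Summed over all rates, the variance is $O\big(m^2+\sum_{uv\in E}d(u)d(v)\big)$, which is $O(m^2)$. Three samples are needed here: with two, the corresponding integral diverges.

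\medskip\noindent\textbf{Fingerprints.}
To pick one element of the union we subsample $B$, and we must check that exactly one element survived. As in single element recovery~\cite{ACK}, we check this by splitting the sample into halves. We do not need to know which element it is, so $O(\log\log n)$ random splits are enough. A few runs with more splits remove the resulting bias. This correction is a two-level case of multilevel Monte Carlo~\cite{Giles}.

\subsection{Lower Bounds}

Our hard graphs hide complete bipartite graphs (\emph{bicliques}) of random shape in a sparse random graph, in the spirit of the hypergraph construction of~\cite{DLM24}.

\medskip\noindent\textbf{Two Unknown Scales.}
A query learns about a biclique only if it meets the biclique and misses the background. This forces both $|L|$ and $|R|$ to be of the right order, so a fixed query is useful for about one shape in $\log^2n$. The one-dimensional version of this observation underlies the group testing bounds of~\cite{BCHHO,Bshouty}. Cutting the biclique into $\Theta(\eps^{-2})$ blocks, each present with probability $1/2$, gives Theorem~\ref{thm:lower}(a).

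\medskip\noindent\textbf{False Alarms.}
Even when $m$ is roughly known, a biclique has about $\log n$ possible shapes. If it affects too few queries, the background imitates it at some other shape by chance. A similar effect makes it expensive to compute an OR from noisy bits non-adaptively~\cite{RS}. The main work in Theorem~\ref{thm:lower}(b) is to prove this for queries that overlap arbitrarily.

\section{Preliminaries}

We write $\log$ for $\log_2$ and assume throughout that $n$ is sufficiently large. The set of vertices with a neighbor in $L$ is $\Gamma(L)$. To \emph{sample a set at rate $p>0$} is to keep each element independently with probability $1-e^{-p}$, which is at most $p$. Let $h=\lceil3\ln n\rceil$. If $\theta$ is uniform in $[0,1)$, then
\begin{equation}\label{eq:shift}
\E\big[f(e^{i+\theta})\big]=\int_{e^i}^{e^{i+1}}f(p)\,\frac{dp}{p}.
\end{equation}

\begin{fact}\label{fact:int}
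For $j\in\{2,3\}$ let $\kappa_j=\int_0^\infty(1-e^{-t})^jt^{-2}\,dt$, a positive finite constant. For every $d\in\{0,1,\dots,n\}$,
\[
\int_0^\infty(1-e^{-pd})^j\,\frac{dp}{p^2}=\kappa_jd
\qquad\text{and}\qquad
\int_{e^{-h}}^{e^h}(1-e^{-pd})^3\,\frac{dp}{p^2}=(1-O(n^{-2}))\,\kappa_3d .
\]
\end{fact}
\begin{proof}
For $d\ge1$, substitute $t=pd$. The two tails omitted from the second integral are at most $d^3e^{-2h}$ and $e^{-h}$.
\end{proof}

The lower bounds use three standard results. By Sperner's theorem, an antichain in $\{0,1\}^u$ contains at most a $1/\sqrt u$ fraction of the points. The Kullback--Leibler divergence satisfies $\mathrm{KL}(P'\|P)\le\sum_S(P'(S)-P(S))^2/P(S)$. By Pinsker's inequality, total variation distance is at most $\sqrt{\mathrm{KL}/2}$.

\section{Non-adaptive algorithm for edge estimation}\label{sec:alg}

Sections~\ref{sec:size} and~\ref{sec:common} give two subroutines, which take subsets of $A$ as input, for a fixed partition $V=A\cup B$. Section~\ref{sec:edge} combines them. Every query depends only on the algorithm's random choices.

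\subsection{Estimating the size of a neighborhood}\label{sec:size}

\begin{algorithm}[ht]
\caption{\textsc{Union-Size}$(L)$}\label{alg:size}
\begin{algorithmic}[1]
\State Draw $\theta$ uniformly from $[0,1)$.
\State Give each $v\in B$ three independent exponential labels $y^1_v,y^2_v,y^3_v$ of mean $1$.
\For{$q\in\{e^{i+\theta}:-h\le i<h\}$ and $a\in\{1,2,3\}$}
\State Query $(L,\{v\in B:y_v^a\le q\})$.
\EndFor
\State \Return $\hat U=\kappa_3^{-1}\sum1/q$, summed over those $q$ for which all three queries are positive.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:size}
Let $U=|\Gamma(L)\cap B|$. Algorithm~\ref{alg:size} makes $O(\log n)$ queries, and
\[
\E[\hat U]=(1-O(n^{-2}))\,U,\qquad\E[\hat U^2]=O(U^2).
\]
\end{lemma}
\begin{proof}
If $U=0$ then $\hat U=0$. Otherwise let $y=\max_a\min_{v\in\Gamma(L)\cap B}y^a_v$. The three queries at $q$ are all positive exactly when $y\le q$, and $\Pr[y\le q]=(1-e^{-qU})^3$. The mean follows from~\eqref{eq:shift} and Fact~\ref{fact:int}. Summing a geometric series gives $\hat U\le2/(\kappa_3y)$, and
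\[
\E[y^{-2}]=\int_0^\infty2q^{-3}\Pr[y\le q]\,dq\le\int_0^\infty2q^{-3}\min\{1,qU\}^3\,dq=3U^2.\qedhere
\]
\end{proof}

\subsection{Testing for a common neighbor}\label{sec:common}

For $L_1,L_2,L_3\subseteq A$, write
\[
\Gamma_a=\Gamma(L_a)\cap B,\qquad U=|\Gamma_1\cup\Gamma_2\cup\Gamma_3|,\qquad I=|\Gamma_1\cap\Gamma_2\cap\Gamma_3|.
\]
The next subroutine returns a bit whose mean is nearly proportional to $I/U$.

\begin{algorithm}[ht]
\caption{\textsc{Common-Neighbor}$(L_1,L_2,L_3,r)$}\label{alg:common}
\begin{algorithmic}[1]
\State Let $L=L_1\cup L_2\cup L_3$, and draw $\theta$ uniformly from $[0,1)$.
\State Give each $v\in B$ a uniform label $y_v\in[0,1]$ and a uniform fingerprint $f(v)\in\{0,1\}^r$.
\For{$q\in\{e^{-i-\theta}:0\le i\le h\}$}
\State Let $R_q=\{v\in B:y_v\le q\}$. Query $(L,R_q)$, and $(L_a,R_q)$ for $a=1,2,3$.
\State For each $t\le r$ and $b\in\{0,1\}$, query $(L,\{v\in R_q:f_t(v)=b\})$.
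\EndFor
\State Let $q^*$ be the least $q$ with $(L,R_q)$ positive. If there is none, \Return $T_r=0$.
\State \Return $T_r=1$ if all three queries $(L_a,R_{q^*})$ are positive and, for each $t$, only one of the two fingerprint queries at $q^*$ is positive. Otherwise \Return $T_r=0$.
\end{algorithmic}
\end{algorithm}

Let $S=\Gamma(L)\cap R_{q^*}$, with $S=\emptyset$ if $q^*$ does not exist. Then $T_r=1$ exactly when $S$ meets every $\Gamma_a$ and $f$ is constant on $S$. For the analysis, let $T_\infty$ be the indicator that $S$ consists of one vertex and that this vertex lies in $\Gamma_1\cap\Gamma_2\cap\Gamma_3$. Clearly $T_\infty\le T_r$. A run with parameter $r$ also determines $T_{r'}$ for each $r'<r$, by ignoring the later fingerprint bits.

\begin{lemma}\label{lem:common}
Let $r\ge1$. Algorithm~\ref{alg:common} makes $O(r\log n)$ queries. If $U\ge1$, then
\[
\E[T_\infty]=\Big(1-\frac1e-O(n^{-2})\Big)\frac IU,\qquad
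\E[T_r-T_\infty]\le2^{1-r}\,\frac{\min_a|\Gamma_a|}{U}.
\]
\end{lemma}
\begin{proof}
By symmetry, given $|S|=j$, the set $S$ is a uniform $j$-subset of $\Gamma_1\cup\Gamma_2\cup\Gamma_3$. Hence $\E[T_\infty]=\Pr[|S|=1]\cdot I/U$.

Let $y_{(1)}<y_{(2)}$ be the two least labels in the union, with $y_{(2)}=1$ if $U=1$. Then $|S|=1$ exactly when one of the values $q$ lies in $[y_{(1)},y_{(2)})$. Suppose first that $i$ ranged over all nonnegative integers. Given the labels, this event would have probability $\min\{1,\ln(y_{(2)}/y_{(1)})\}$. The ratio $y_{(1)}/y_{(2)}$ is uniform in $[0,1]$, so the average of this probability is $1-1/e$. The restriction $i\le h$ matters only if $y_{(1)}\le e^{-h}$, which has probability at most $n^{-2}$. This proves the first statement.

If $T_r\neq T_\infty$, then $|S|=j$ for some $j\ge2$, the set $S$ meets the smallest $\Gamma_a$, and $f$ is constant on $S$. Given $|S|=j$, this has probability at most $j\,2^{-r(j-1)}\min_a|\Gamma_a|/U$. Finally, $j\,2^{-r(j-1)}\le2^{1-r}$ for all $j\ge2$.
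\end{proof}

\subsection{Edge Estimation}\label{sec:edge}

\begin{algorithm}[ht]
\caption{\textsc{Basic-Estimate}$(r)$}\label{alg:basic}
\begin{algorithmic}[1]
\State Put each vertex in $A$ or in $B$, independently and uniformly.
\For{$i=-h,\dots,h-1$, with fresh randomness}
\State Let $p_i=e^{i+\theta_i}$, where $\theta_i$ is uniform in $[0,1)$.
\State Let $L_1,L_2,L_3$ be independent samples of $A$ at rate $p_i$.
\State $\hat U_i\gets\textsc{Union-Size}(L_1\cup L_2\cup L_3)$.
\State $T_{i,r}\gets\textsc{Common-Neighbor}(L_1,L_2,L_3,r)$.
\EndFor
\State \Return $Z_r=\dfrac{2}{\kappa_3(1-1/e)}\displaystyle\sum_i\frac{\hat U_i\,T_{i,r}}{p_i}$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:basic} makes $O(r\log^2n)$ queries. Define $Z_\infty$ by the same formula, with $T_{i,\infty}$ in place of $T_{i,r}$.

\begin{lemma}\label{lem:basic}
We have
\begin{enumerate}
\item[(i)] $\E[Z_\infty]=(1-O(n^{-2}))\,m$;
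\item[(ii)] $\E[Z_\infty^2]=O(m^2)$;
\item[(iii)] $\E[(Z_r-Z_\infty)^2]=O(2^{-r}m^2\log^2n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on the partition. Let $E'\subseteq A\times B$ be the set of crossing edges, let $m'=|E'|$, and let $d(\cdot)$ denote degrees in $E'$. Thus $m'\le m$, and $m'$ has mean $m/2$ over the partition. Write $\E_p$ for expectation over $L_1,L_2,L_3$ sampled at rate $p$. For $v\in B$ put
\[
z_v=\Pr[v\in\Gamma_a]=1-e^{-pd(v)}.
\]
Given the three samples, the two subroutines are independent. If $U=0$ both return $0$.

\medskip\noindent(i) By Lemmas~\ref{lem:size} and~\ref{lem:common}, the mean of $\hat U_iT_{i,\infty}$ given the samples is $(1-1/e)(1-O(n^{-2}))I$. Also $\E_p[I]=\sum_vz_v^3$. By~\eqref{eq:shift} and Fact~\ref{fact:int},
\[
\E[Z_\infty\mid A,B]=(1-O(n^{-2}))\,\frac2{\kappa_3}\sum_{v\in B}\int_{e^{-h}}^{e^h}z_v^3\,\frac{dp}{p^2}=(1-O(n^{-2}))\,2m'.
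\]
Averaging over the partition gives (i).

\medskip\noindent(ii) Given the samples, the second moment of $\hat U_iT_{i,\infty}$ is $O(U^2\cdot I/U)=O(UI)$. We have $U\le\sum_a|\Gamma_a|$ and $|\Gamma_1|\le\sum_{u\in L_1}d(u)$. By symmetry and the independence of the samples,
\[
\E_p[UI]\le3\sum_{u\in A}\sum_{v\in B}d(u)\,\Pr[u\in L_1,\ v\in\Gamma_1]\,z_v^2 .
\]
If $uv\notin E'$, the two events in the probability are independent, so it is at most $pz_v$. If $uv\in E'$, it is at most $p$. Therefore
\[
\E_p[UI]\le3pm'\sum_vz_v^3+3p\sum_{uv\in E'}d(u)z_v^2 ,
\]
and Fact~\ref{fact:int} gives
\[
\int_0^\infty\E_p[UI]\,\frac{dp}{p^3}\le3\kappa_3m'^2+3\kappa_2\sum_{uv\in E'}d(u)d(v)\le3(\kappa_3+\kappa_2)\,m'^2 .
\]
The last step uses $\sum_{u\in A}\sum_{v\in B}d(u)d(v)=m'^2$. By~\eqref{eq:shift}, the second moments of the summands of $Z_\infty$ thus add up to $O(m^2)$. The summands are independent given the partition, and the conditional mean of $Z_\infty$ is $O(m)$. This proves (ii).

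\medskip\noindent(iii) Given the samples, the second moment of $\hat U_i(T_{i,r}-T_{i,\infty})$ is $O(2^{-r}U\min_a|\Gamma_a|)$. Now
\[
U\min_a|\Gamma_a|\le|\Gamma_1||\Gamma_2|+|\Gamma_2||\Gamma_3|+|\Gamma_3||\Gamma_1|,
\]
and the $|\Gamma_a|$ are independent with mean at most $p_im'$. So each summand of $Z_r-Z_\infty$ has second moment $O(2^{-r}m^2)$. There are $2h$ summands, and the Cauchy--Schwarz inequality gives (iii).
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:upper}}

If $\eps<1/n$, we query all $\binom n2\le\eps^{-2}$ pairs of vertices. Otherwise, for a large constant $C$, set
\[
r_0=\lceil3\log\log n\rceil,\quad r_1=r_0+\lceil2\log(1/\eps)\rceil,\quad
s_0=\Big\lceil\frac C{\eps^2}\Big\rceil,\quad s_1=\Big\lceil\frac C{\eps^2\log n}\Big\rceil .
\]
Run \textsc{Basic-Estimate}$(r_0)$ independently $s_0$ times, and let $M_0$ be the average of $Z_{r_0}$. Run \textsc{Basic-Estimate}$(r_1)$ a further $s_1$ times. Each of these runs gives both $Z_{r_1}$ and $Z_{r_0}$; let $M_1$ be the average of $Z_{r_1}-Z_{r_0}$. Output $\hat m=M_0+M_1$.

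By Lemma~\ref{lem:basic}(iii),
\[
\E[(Z_{r_0}-Z_\infty)^2]=O(m^2/\log n),\qquad\E[(Z_{r_1}-Z_\infty)^2]=O(\eps^2m^2/\log n).
\]
Since $\E[\hat m]=\E[Z_{r_1}]$, the bias is $O(m/n^2+\eps m/\sqrt{\log n})$, which is at most $\eps m/2$. The variance of $\hat m$ is
\[
O\Big(\frac{m^2}{s_0}+\frac{m^2}{s_1\log n}\Big)=O(\eps^2m^2/C).
\]
For large $C$, Chebyshev's inequality gives $|\hat m-m|\le\eps m$ with probability at least $2/3$.

The number of queries is $O((s_0r_0+s_1r_1)\log^2n)$. As $\eps\ge1/n$, we have $r_1=O(\log n)$, so $s_1r_1=O(\eps^{-2}+r_1)$. Hence
\begin{equation}\label{eq:cost}
s_0r_0+s_1r_1=O(\eps^{-2}\log\log n),
\end{equation}
which completes the proof.\qed

\section{Lower bounds for non-adaptive algorithms}\label{sec:lb}

\subsection{Noise and bicliques}

Fix disjoint sets $A,B\subseteq V$ of size $N=\lfloor n/2\rfloor$. All our hard graphs have $E\subseteq A\times B$. On such a graph, the BIS query $(L,R)$ is determined by whether $E$ meets $(L\cap A)\times(R\cap B)$ and whether it meets $(R\cap A)\times(L\cap B)$. Losing a factor of $2$, we may therefore assume that the queries are $Q$ nonempty \emph{rectangles} $\cR_j=L_j\times R_j\subseteq A\times B$. Our arguments apply to each fixed value of the algorithm's random seed, so we treat the algorithm as deterministic.

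\emph{Noise of density $\rho$} is a set $X$ that contains each pair of $A\times B$ independently with probability $\rho$. The \emph{area} of $F\subseteq A\times B$ is $\alpha(F)=\rho|F|$, so that $\Pr[X\cap F=\emptyset]\le e^{-\alpha(F)}$.

A \emph{random $(a,b)$-biclique} $W$ is the product of a uniform $a$-subset of $A$ and an independent uniform $b$-subset of $B$. The \emph{coordinates} of a rectangle $L\times R$ relative to $(a,b)$ are $x=a|L|/N$ and $y=b|R|/N$. The biclique meets the rectangle with probability at most $\min\{1,x\}\min\{1,y\}$. If $\rho=kab/N^2$, then
\begin{equation}\label{eq:area}
\alpha(L\times R)=kxy,\qquad\E|W\cap F|=\alpha(F)/k\quad\text{for every fixed }F.
\end{equation}
If moreover $k\ge1$, the rectangle misses $X$ and meets $W$ with probability at most
\[
\phi(x,y)=\min\{1,x\}\min\{1,y\}\,e^{-xy}.
\]

\begin{lemma}[Locality]\label{lem:local}
Let $x$ and $y$ each range over a geometric progression of ratio $2$. Then $\sum_{x,y}\phi(x,y)=O(1)$. For $K\ge2$, the terms with $(x,y)\notin[1/K,K]^2$ sum to $O(\log K/K)$.
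\end{lemma}
\begin{proof}
Over any such progression, $\sum_zze^{-z}=O(1)$. For fixed $x$ this gives $\sum_y\phi(x,y)\le\sum_yye^{-xy}=O(1/x)$, so the terms with $x>K$ contribute $O(1/K)$. The terms with $x<1/K$ and $y\le K$ contribute at most $(\sum_{x<1/K}x)(\sum_{y\le K}\min\{1,y\})=O(\log K/K)$. The other cases are symmetric. Taking $K=2$ bounds the full sum.
\end{proof}

The next lemma uses the antichain argument of Erd\H{o}s~\cite{Erdos}.

\begin{lemma}[Hidden bits]\label{lem:bits}
Let $\eps\le10^{-4}$ and $k=\lfloor10^{-3}/\eps\rfloor^2$. Let $X,W_1,\dots,W_k\subseteq A\times B$ be random sets, where the $W_i$ have a common, possibly random, size $\beta\ge1$. Suppose that, given $\beta$,
\[
\E|X|\le k\beta\qquad\text{and}\qquad\E\Big|W_i\cap\Big(X\cup\bigcup_{i'\ne i}W_{i'}\Big)\Big|\le\frac\beta{50}\quad\text{for all }i.
\]
Let $z_1,\dots,z_k$ be uniform bits, independent of each other and of the sets, and let $E=X\cup\bigcup_{z_i=1}W_i$. Consider a procedure that knows the sets, reads bits one at a time, and outputs $\hat m$. If it reads at most $k/100$ bits in expectation, then $\Pr[\,|\hat m-m|\le\eps m\,]<0.6$.
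\end{lemma}
\begin{proof}
Call $i$ \emph{damaged} if more than half of $W_i$ lies in $X$ or in other sets $W_{i'}$. This has probability at most $1/25$. By Markov's inequality, except with probability $0.16+0.05+0.04=0.25$, at most $k/4$ indices are damaged, $|X|\le20k\beta$, and at most $k/4$ bits are read.

Condition on sets and read bits for which these three events hold, and also on the bits of the damaged indices. This fixes $\hat m$ and leaves at least $k/2$ independent uniform bits. Changing any of them from $0$ to $1$ increases $m$ by at least $\beta/2$. So the assignments that put $m$ in a given half-open interval of length $\beta/2$ form an antichain, and they have probability at most $\sqrt{2/k}$.

Since $m\le21k\beta$, success requires $|m-\hat m|\le21\eps k\beta$. This range is covered by at most $84\eps k+1$ such intervals. As $k\ge100$ and $\eps\sqrt k\le10^{-3}$, the conditional probability of success is at most $(84\eps k+1)\sqrt{2/k}<0.27$.
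\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(a)}

For $\eps>10^{-4}$ the bound follows from part (b), so assume $\eps\le10^{-4}$. Let $s=\lfloor10^{-3}/\eps\rfloor$ and $k=s^2$. Choose $a$ and $b$ independently and uniformly among the $M$ powers of two in $[1,N/(10s)]$. Note that $M\ge\log(N/(10s))\ge\log(2\eps n)$.

Let $W$ be a random $(sa,sb)$-biclique, and cut it into $k$ disjoint blocks $W_1,\dots,W_k$ of dimensions $a\times b$. Let $X$ be noise of density $\rho=kab/N^2\le1/100$. These sets satisfy the hypotheses of Lemma~\ref{lem:bits} with $\beta=ab$. Define $E$ as in that lemma.

We simulate the algorithm by reading bits. A rectangle that meets $X$ is positive, and one that misses both $X$ and $W$ is negative. The answer to any other rectangle is the OR of the bits of the blocks that it meets. We read the unread bits among these until a $1$ is known or none remain. This takes at most $2$ reads in expectation.

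A fixed rectangle misses $X$ and meets $W$ with probability at most $\phi(x,y)$, where $(x,y)$ are its coordinates relative to $(sa,sb)$. By Lemma~\ref{lem:local}, the average of this over $(a,b)$ is $O(1/M^2)$. The simulation therefore reads $O(Q/M^2)$ bits in expectation. Lemma~\ref{lem:bits} forces $Q=\Omega(kM^2)=\Omega(\eps^{-2}\log^2(2\eps n))$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}(b)}

Put
\[
\lambda=\log n,\qquad\Lambda=\log\lambda,\qquad k=\lceil10^4/\eps^2\rceil,\qquad K=(k\Lambda)^2 .
\]
Then $k=O(\lambda^{1/5})$ and $\log K=\Theta(\log(\Lambda/\eps))$. Suppose, for a contradiction, that an $\eps$-estimator uses
\begin{equation}\label{eq:Q}
Q\le c\,k\Lambda\lambda^2/\log^2K
\end{equation}
rectangles, where $c$ is a sufficiently small constant. In particular $Q\le\lambda^3$. No constant hidden in $O(\cdot)$ below depends on $c$.

\medskip\noindent\textbf{The Two Distributions.}
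Let $\Delta=\lceil10\Lambda\rceil$, $D=2^\Delta$ and $\ell=\lfloor\lambda/(100\Delta)\rfloor$. Choose independent uniform integers $s\in[0,2\Delta)$ and $t\in[\lambda/10,\lambda/5]$. For $1\le i\le\ell$ set
\[
a_i=2^sD^{2(i-1)},\qquad b_i=2^t/a_i .
\]
If $i$ is also uniform, then $(a_i,b_i)$ is uniform over $\Theta(\lambda^2)$ pairs of powers of two.

Let $\mu=k2^t$, let $X$ be noise of density $\mu/N^2$, and let $W_1,\dots,W_\ell$ be independent random $(a_i,b_i)$-bicliques. Put $\pi=k/\ell$, which is $o(1)$. Under the hypothesis $\sigma\in\{1,1+20\eps\}$, each $W_i$ is \emph{planted} independently with probability $\sigma\pi$. The edge set is the union of $X$ and the planted bicliques.

Since $\mu\le n^{1/4}$, the sets $X,W_1,\dots,W_\ell$ are pairwise disjoint with probability $1-o(1)$. Given $s$ and $t$, the total size of $X$ and the planted bicliques has mean $(1+\sigma)\mu$ and variance at most $\mu+\sigma\mu^2/k\le12\mu^2/k$. By Chebyshev's inequality, $|m-(1+\sigma)\mu|\le\eps\mu$ with probability at least $0.99$. When this holds, a correct estimate satisfies
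\begin{align*}
\hat m&\le(1+\eps)(2+\eps)\mu<(2+5\eps)\mu&&\text{if }\sigma=1,\\
\hat m&\ge(1-\eps)(2+19\eps)\mu>(2+5\eps)\mu&&\text{if }\sigma=1+20\eps.
\end{align*}
So the estimator identifies $\sigma$ with probability at least $0.65$ under each hypothesis. Hence, for some seed, the two laws of $(s,t,\text{answers})$ are at total variation distance at least $0.3$. We show that this is impossible.

\medskip\noindent\textbf{Separating the Shapes.}
Call a rectangle \emph{small} if its area is at most $\lambda$. With probability at least $1-Qe^{-\lambda}$, every other rectangle meets $X$.

Let \emph{group $i$} consist of the small rectangles whose coordinates relative to $(a_i,b_i)$ have $x\in(1/D,D]$. The groups are disjoint. By~\eqref{eq:area}, a small rectangle outside group $i$ has $\min\{x,y\}\le\lambda/D$. So with probability at least $1-\ell Q\lambda/D=1-o(1)$, no $W_i$ meets a small rectangle outside group $i$.

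Let $\Omega_i$ be the set of pairs that lie in a rectangle of group $i$ and in no small rectangle outside group $i$. We modify the experiment by declaring all rectangles that are not small to be positive, and by replacing each $W_i$ with $W_i'=W_i\cap\Omega_i$. By the last two paragraphs, this changes the answers with probability $o(1)$.

Now reveal $\xi=(s,t,X_0)$, where $X_0=X\setminus\bigcup_i\Omega_i$. The law of $\xi$ does not depend on $\sigma$, and $\xi$ determines the answers outside the groups. Let $Y_i$ be the set of positive rectangles in group $i$. Given $\xi$, it depends only on $X\cap\Omega_i$, on $W_i$, and on whether $W_i$ is planted. Thus $Y_1,\dots,Y_\ell$ are conditionally independent, and $Y_i$ has law
\[
P_{i,\sigma}=(1-\sigma\pi)P_i+\sigma\pi P_i',
\]
where $P_i$ and $P_i'$ are its conditional laws without and with $W'_i$.

\medskip\noindent\textbf{Imitating a Biclique by Noise.}
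The following claim says that noise alone can usually produce the same answers as a planted biclique, with a probability that is not much smaller.

\begin{claim}\label{cl:imitate}
For each $\xi$ and $i$ we can write $P_i'=G_i+H_i$, where $G_i$ and $H_i$ are nonnegative measures and $G_i\le\sqrt\lambda\,P_i$. The total masses $\delta_i$ of the $H_i$ satisfy $\E_\xi\big[\frac1\ell\sum_i\delta_i\big]=O(c)+o(1)$.
\end{claim}
\begin{proof}
Call a rectangle of group $i$ \emph{open} if it misses $X$. Let $J$ be the set of rectangles of group $i$ whose coordinates relative to $(a_i,b_i)$ lie in $[1/K,K]^2$. The \emph{type} $\tau(e)$ of a pair $e\in\Omega_i$ is the set of open rectangles that contain it. Let $C_\tau$ be the set of pairs in $\Omega_i$ of type $\tau$. Put $w=\Lambda/(8\log K)$. Call the outcome \emph{good} if
\begin{enumerate}
\item[(1)] $|J|\le K$;
\item[(2)] $W_i'$ meets no open rectangle outside $J$;
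\item[(3)] $\sum_{e\in W_i'}|\tau(e)\cap J|\le w$;
\item[(4)] $W_i'$ meets no $C_\tau$ with $\emptyset\ne\tau\subseteq J$ and $\alpha(C_\tau)<K^{-2|\tau|}$.
\end{enumerate}
Let $G_i$ and $H_i$ be the parts of $P_i'$ that come from good and from bad outcomes.

We first bound the probability of a bad outcome, over all the randomness and a uniform $i$. The coordinates of a fixed rectangle are then uniform over $\Theta(\lambda^2)$ points of a grid as in Lemma~\ref{lem:local}. We use~\eqref{eq:Q} in each of the first three estimates.
\begin{itemize}
\item We have $\E|J|=O(Q\lambda^{-2}\log^2K)=O(c\sqrt K)$. So (1) fails with probability $O(c)$.
\item By Lemma~\ref{lem:local}, (2) fails with probability $O(Q\lambda^{-2}\log K/K)=O(c)$.
\item By~\eqref{eq:area}, a rectangle of $J$ contributes at most $xye^{-kxy}$ to the mean of the sum in (3). For fixed $x$ we have $\sum_yxye^{-kxy}=O(1/k)$, and only $O(\log K)$ values of $x$ lie in $[1/K,K]$. The mean is thus $O(Q\lambda^{-2}\log K/k)=O(cw)$. So (3) fails with probability $O(c)$.
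\item Fix $s,t,i$ and $X$ such that (1) holds. There are at most $K^u$ subsets of $J$ of size $u$. By~\eqref{eq:area}, (4) fails with probability at most $\sum_{u\ge1}K^uK^{-2u}=o(1)$.
\end{itemize}
This proves the statement about the $\delta_i$.

Now fix $\xi$ and $i$. Let $S$ be the set of rectangles of group $i$ that meet $X$. Its law is $P_i$, and it determines the types. Consider a good outcome, and let $\tau_1,\dots,\tau_u$ be the distinct nonempty types of the pairs in $W'_i$. By (2) and (3), they are subsets of $J$ with $\sum_j|\tau_j|\le w$. When $W_i'$ is planted, the set of positive rectangles is $S'=S\cup\tau_1\cup\dots\cup\tau_u$. We claim that
\begin{equation}\label{eq:compare}
P_i(S')\ge K^{-2w}P_i(S).
\end{equation}

Let $F$ be the set of pairs of nonempty type, for this value of $S$, and consider a fresh draw $\tilde X$ of the noise in $\Omega_i$. It yields the answer $S$ exactly when $\tilde X\cap F=\emptyset$ and $X_0\cup(\tilde X\setminus F)$ meets every rectangle of $S$. Keep the second condition. Replace the first by the condition that $\tilde X\cap F$ meets each of $C_{\tau_1},\dots,C_{\tau_u}$ and is contained in their union. The answer is then $S'$. The sets $C_{\tau_j}$ are disjoint, and $\tilde X\cap F$ is independent of $\tilde X\setminus F$. Writing $\rho$ for the density, the replacement therefore multiplies the probability by
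\[
\prod_{j=1}^u\big((1-\rho)^{-|C_{\tau_j}|}-1\big)\ge\prod_{j=1}^u\alpha(C_{\tau_j})\ge K^{-2w},
\]
where the last step uses (4). This proves~\eqref{eq:compare}.

Finally, fix $S'$. Any $S$ that leads to $S'$ in a good outcome is obtained by deleting at most $w$ elements of $J$ from $S'$. By (1), there are at most $(K+1)^w$ such sets. Summing~\eqref{eq:compare} over them gives
\[
G_i(S')\le(K+1)^wK^{2w}P_i(S')\le K^{4w}P_i(S')=\sqrt\lambda\,P_i(S').\qedhere
\]
\end{proof}

\noindent\textbf{Bounding the Divergence.}
We have $P_{i,1+20\eps}-P_{i,1}=20\eps\pi(P_i'-P_i)$. Pointwise,
\[
P_{i,1}\ge\max\{P_i/2,\ \pi H_i\}\qquad\text{and}\qquad(P_i'-P_i)^2\le P_i^2+2G_i^2+2H_i^2 .
\]
By Claim~\ref{cl:imitate},
\[
\mathrm{KL}(P_{i,1+20\eps}\,\|\,P_{i,1})\le400\eps^2\pi^2\sum_S\frac{(P_i'(S)-P_i(S))^2}{P_{i,1}(S)}\le400\eps^2\pi^2\Big(2+4\sqrt\lambda+\frac{2\delta_i}\pi\Big).
\]
Sum over $i$ and average over $\xi$. The divergence between the two laws of $(\xi,Y_1,\dots,Y_\ell)$ is at most
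\[
O(\eps^2k)\cdot\Big(\frac{k\sqrt\lambda}{\ell}+\E_\xi\Big[\frac1\ell\sum_i\delta_i\Big]\Big)=O(c)+o(1),
\]
because $\eps^2k=O(1)$, $k=O(\lambda^{1/5})$ and $\ell=\Theta(\lambda/\Lambda)$. For small $c$, Pinsker's inequality bounds the total variation distance by $0.1$ in the modified experiment, and so by $0.1+o(1)$ in the original one. This is the desired contradiction.\qed

\section{Adaptive algorithms}

This section proves Theorem~\ref{thm:adaptive}.

\medskip\noindent\textbf{Upper Bound.}
The sets queried in Algorithm~\ref{alg:size} are nested in $q$, so three binary searches determine all the answers with $O(\log\log n)$ queries. In Algorithm~\ref{alg:common}, one binary search finds $q^*$, and $2r+3$ further queries determine $T_r$. Hence $Z_r$ can be computed with $O((r+\log\log n)\log n)$ queries. The estimate $\hat m$ is unchanged, and by~\eqref{eq:cost} its cost is $O(\eps^{-2}\log n\log\log n)$.

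\medskip\noindent\textbf{Lower Bound.}
We use the conventions of Section~\ref{sec:lb}. Let $k=\lfloor10^{-3}/\eps\rfloor^2$, $t=\lfloor\frac12\log n\rfloor$ and $\beta=2^t$. Independently for each $i\le k$, choose $a_i$ uniformly from $\{1,2,4,\dots,2^t\}$, and let $W_i$ be a random $(a_i,\beta/a_i)$-biclique. Let $X$ be noise of density $\rho=k\beta/N^2$. As $\eps\ge n^{-1/2}$, we have $\rho\le1/100$. A pair of $W_i$ lies in $X$ or in another $W_{i'}$ with probability at most $2\rho$, so Lemma~\ref{lem:bits} applies. Define $E$ as in that lemma.

Suppose $Q\le ck\log n/\log(k\log n)$ for a small constant $c$. We simulate the algorithm as follows: whenever a rectangle misses $X$, we read the bits of all the $W_i$ that it meets. It suffices to show that each bit $z_i$ is read with probability at most $1/100$.

Consider the run on the graph with $z_i$ set to $0$. Let $F$ be the union of the rectangles in this run that miss $X$. The true run agrees with this one until $z_i$ is read. So $z_i$ is read only if $W_i$ meets $F$. Moreover, $F$ is independent of $(a_i,W_i)$.

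Fix the other bicliques and their bits. Then $F$ is determined by which of the $Q$ successive rectangles meet $X$, so it has at most $2^Q$ possible values. It is always disjoint from $X$. Put $\alpha_0=Q+10$. A union bound gives
\[
\Pr[\alpha(F)>\alpha_0]\le2^Qe^{-\alpha_0}\le e^{-10}.
\]

Now fix $F$ with $\alpha(F)\le\alpha_0$. Split it into at most $Q$ disjoint pieces $F_j$, each inside a rectangle $\cR_j\subseteq F$. Let $(x,y)$ be the coordinates of $\cR_j$ relative to $(a_i,\beta/a_i)$. By~\eqref{eq:area} we have $xy\le\alpha_0/k$, and given $a_i$, the biclique $W_i$ meets $F_j$ with probability at most $\min\{x,y,\alpha(F_j)/k\}$.

If $\min\{x,y\}\ge1/k$ then $x\in[1/k,\alpha_0]$, and this holds for only $O(\log(k\alpha_0))$ values of $a_i$. Over the other values of $a_i$, the quantities $\min\{x,y\}$ sum to at most $4/k$. Therefore
\[
\Pr[W_i\text{ meets }F]\le\frac1{t+1}\sum_j\Big(O(\log(k\alpha_0))\,\frac{\alpha(F_j)}k+\frac4k\Big)=O\Big(\frac{\alpha_0\log(k\alpha_0)}{k\log n}\Big)=O(c)+o(1).
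\]
For small $c$, the bit $z_i$ is thus read with probability at most $1/100$. By Lemma~\ref{lem:bits}, the algorithm is not an $\eps$-estimator.\qed

\section{Conclusion and Open Questions}

For $\eps\ge n^{-0.99}$, the non-adaptive BIS query complexity of edge estimation is $\eps^{-2}\log^2n$ times a factor between $\Omega(1)$ and $O(\log\log n)$. For constant $\eps$ this factor is $(\log\log n)^{1-o(1)}$. Its exact order remains open. In particular, we do not know whether it stays bounded when $\eps\le1/\log n$, where Theorem~\ref{thm:lower}(b) gives nothing. We have also not addressed the edge sampling and connectivity results of~\cite{AMM}. Finally, it would be interesting to extend our estimator to $k$-uniform hypergraphs, where the upper and lower bounds of~\cite{BBGM,DLM24} still differ by many logarithmic factors.

\end{document}
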